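\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{define}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Cone}{\mathfrak{P}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\wick}[1]{{:}#1{:}}

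\title{\bf On the ground states of the $N=1$ Wess--Zumino Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the renormalized $N=1$ Wess--Zumino Hamiltonian on a circle, for an arbitrary polynomial superpotential of degree $n\ge3$. We prove that its lowest eigenvalue is simple in each sector of the fermion parity. If $n$ is even, there is exactly one supersymmetric vacuum. If $n$ is odd, so that the Witten index vanishes, the ground state energy is strictly positive: supersymmetry is spontaneously broken at every coupling and every finite circumference. The method has two ingredients: (i) an invariant cone, not required to be self-dual, which comes from the theory of generalized analytic functions; and (ii) an ergodicity criterion which applies after the ultraviolet cutoff has been removed.
\begin{flushleft}
{\bf Mathematics Subject Classification (2020).} Primary: 81T08, 81T60; Secondary: 47D08, 30G20.

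{\bf Keywords.} Wess--Zumino model; Supersymmetry breaking; Ergodic semigroups; Perron--Frobenius theorem; Renormalization.
\end{flushleft}
\end{abstract}

\section{Introduction}

In the $N=1$ Wess--Zumino model, a real scalar field $\vp$ and a Majorana field $(\psi_1,\psi_2)$ on the circle $\T=\R/2\pi\Z$ interact through a real polynomial
\[
W(y)=w_ny^n+\dots+w_0,\qquad w_n\ne0,\quad n\ge3 .
\]
The formal Hamiltonian is
\begin{align}
\int_\T dx\,\Big\{\tfrac12\big(\pi^2+(\partial_x\vp)^2+W'(\vp)^2\big)+\tfrac i2(\psi_2\partial_x\psi_2-\psi_1\partial_x\psi_1)+iW''(\vp)\psi_2\psi_1\Big\}.
\end{align}
All fields are periodic. A change of the circumference amounts to a rescaling of $W$, so fixing it is no restriction.

We first give a meaning to these symbols. Put $e_k(x)=(2\pi)^{-1/2}e^{ikx}$ and $\mu_k=\max\{|k|,1\}$ for $k\in\Z$. Let $\nu$ be the centered Gaussian measure on real distributions $\vp=\sum\vp_ke_k$ with covariance $(2\mu)^{-1}$. Then $L^2(\nu)$ is the boson Fock space, with
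\[
\vp_k=(2\mu_k)^{-1/2}(b_k+b_{-k}^*),\qquad \pi_0=i(b_0^*-b_0)/\sqrt2,\qquad \Hb=\sum_k\mu_kb_k^*b_k .
\]
The fermion fields are $\psi_1=\sum a_ke_k$ and $\psi_2=\sum d_k\bar e_k$, where
\[
a_k^*=a_{-k},\quad d_k^*=d_{-k},\quad \{a_k,a_l\}=\{d_k,d_l\}=\delta_{k+l,0},\quad \{a_k,d_l\}=0 .
\]
They act irreducibly on the Fock space $\F$ in which $a_k,d_k$ with $k>0$ are annihilation operators. The free energy $\Hf=\sum_{k>0}k(a_k^*a_k+d_k^*d_k)$ has a two-dimensional kernel. The fermion parity $\Gamma$ anticommutes with all $a_k,d_k$ and equals $2ia_0d_0$ on $\ker\Hf$. We choose unit vectors $\Omega_\pm\in\ker\Hf$ with $\Gamma\Omega_\pm=\pm\Omega_\pm$. The Hilbert space of the model is $\h=L^2(\nu)\otimes\F=\h_+\oplus\h_-$, where $\Gamma=\pm1$ on $\h_\pm$. The total momentum is
\[
P=\sum_kkb_k^*b_k+\sum_{k>0}k(a_k^*a_k-d_k^*d_k).
\]

Fix an even Lipschitz function $\chi:\R\to[0,1]$, supported in $[-1,1]$, with $\chi(0)=1$. For $\kappa\ge1$, let $\chi_\kappa$ be the Fourier multiplier $\chi(k/\kappa)$, and set $\vp_\kappa=\chi_\kappa\vp$. Colons denote Wick ordering w.r.t. $\nu$; another choice of Wick ordering only changes the lower coefficients of $W$. The supercharge with ultraviolet cutoff $\kappa$ is
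\begin{align}
Q(\kappa)=a_0\pi_0+i\sum_{k>0}\sqrt{2k}\,(b_k^*a_k-a_k^*b_k)+\int_\T dx\,\psi_2\,\wick{W'(\vp_\kappa)} .\label{Q}
\end{align}
The first two terms are $\int\psi_1(\pi-\partial_x\vp)$. This type of regularization is used in \cite{GJ,Jaffe}. The operator $Q(\kappa)$ commutes with $P$ and anticommutes with $\Gamma$. The commutation relations give $Q(\kappa)^2=H(\kappa)+P$, where
\begin{align}
H(\kappa)=\Hb+\Hf+\frac{1-\vp_0^2}{2}+\frac12\int_\T dx\,\big(\wick{W'(\vp_\kappa)}\big)^2+i\int_\T dx\,\wick{W''(\vp_\kappa)}\,\psi_2\,(\chi_\kappa\psi_1).\label{Hk}
\end{align}
The modes with $|k|>n\kappa$ are free. On the other modes, $H(\kappa)$ is a Schr\"odinger operator in finitely many variables whose potential is a matrix polynomial growing at least quadratically. Hence $H(\kappa)$ is self-adjoint and has compact resolvent. Its eigenvectors are finite sums of Schwartz functions tensored with free eigenvectors, and the algebraic identities above hold on such vectors.

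Neither of the last two terms in \eqref{Hk} has a limit as $\kappa\to\infty$, but their divergences cancel.

\begin{Thm}\label{Ex}
There is a self-adjoint operator $H$, independent of $\chi$, such that $e^{-tH(\kappa)}\to e^{-tH}$ in norm for every $t>0$. It has compact resolvent and commutes with $P$ and $\Gamma$.
\end{Thm}

The construction of the model is due to Jaffe, Lesniewski and Weitsman \cite{JLW2}; see \cite{JL,JLW1} for $N=2$. They use another regularization, and we do not compare the two. We prove Theorem \ref{Ex} here because we need a Feynman--Kac formula with an operator-valued integrand.

The supersymmetric vacua are the vectors in $\ker H$. One says that supersymmetry is spontaneously broken if there are none. The Witten index, that is, the number of even vacua minus the number of odd ones, is $\pm1$ for even $n$ and $0$ for odd $n$ \cite{JLW2,Witten1}. This leaves two questions. For even $n$, is the vacuum unique? For odd $n$, is supersymmetry broken? Our main theorem answers both.

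\begin{Thm}\label{Main}
Let $E_\pm$ be the lowest eigenvalue of $H$ in $\h_\pm$. For every $W$ as above, the following hold.
\begin{itemize}
\item[{\rm (i)}] $E_\pm\ge0$ is a simple eigenvalue of $H\restriction\h_\pm$, and its eigenvector has total momentum zero.
\item[{\rm (ii)}] If $n$ is even, then $\dim\ker H=1$, and $\Gamma=\operatorname{sgn}w_n$ on $\ker H$.
\item[{\rm (iii)}] If $n$ is odd, then $E_+=E_->0$. Thus supersymmetry is spontaneously broken, and the ground state is exactly doubly degenerate.
\end{itemize}
\end{Thm}

Statement (iii) was predicted by Witten \cite{Witten1,Witten2} through a formal conjugation of the supercharges. The quantum mechanical model is understood \cite{JLL}, and the zero modes on finite lattices are studied in \cite{KLW}. However, neither the simplicity of an eigenvalue nor its strict positivity is stable under the removal of a cutoff. In the continuum, the closest result known to us is that of Janowsky and Weitsman \cite{JW}. It identifies $\dim\ker H$ with the index for the $N=2$ model, in the regime where a cluster expansion converges. To our knowledge, no part of Theorem \ref{Main} beyond $E_\pm\ge0$ has been proved for the continuum $N=1$ model at general coupling. The theorem concerns finite volume only. On the line, supersymmetry is expected to be restored for some $W$ of odd degree \cite{SW,Witten1}.

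Our strategy is taken from Miyao's work on the Nelson model \cite{Miyao}. There, ergodicity is not carried through the ultraviolet limit. Instead, the Fock space is split into a bounded momentum region and its complement. By an observation of Faris \cite{Faris}, a vanishing matrix element of the semigroup between positive vectors still vanishes when a multiplication operator is added to the generator. The renormalized part is thereby decoupled, and ergodicity is reduced to a property of cutoff Hamiltonians.

We use the same principle on path space. A vanishing matrix element between positive vectors forces the Feynman--Kac integrand to vanish. This persists when finitely many boson modes are changed and the ultraviolet part is kept fixed. In this way the renormalized interaction can be replaced by a bounded external mass, and ergodicity becomes an algebraic property of free fermions.

A new cone is also needed. The Fr\"ohlich cone used in \cite{Miyao} is a cone for bosons, and we do not use the self-dual fermionic cones of \cite{Faris,Gross}. We generate a cone by letting the propagators in external masses act on $\Omega_\pm$. Any two of its vectors have a nonnegative inner product, by the similarity principle of Bers and Vekua \cite{Vekua}.

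In Section \ref{Abs} we prove a Perron--Frobenius theorem for such cones and an ergodicity criterion. Section \ref{FK} states the Feynman--Kac formula for $H$. In Section \ref{Erg} we verify the criterion, and in Section \ref{GS} we prove Theorem \ref{Main}. The ultraviolet estimates, including the proof of Theorem \ref{Ex}, are in Appendices \ref{AppA} and \ref{AppB}.

\section{An abstract theory}\label{Abs}

\subsection{Acute cones}

In this section all Hilbert spaces are real and separable. For a closed convex cone $\Cone$, let $\Cone^\dagger=\{w\,|\,\la w|u\ra\ge0\ \forall u\in\Cone\}$ be the dual cone. Recall that $\Cone^{\dagger\dagger}=\Cone$.

\begin{define}\upshape
A closed convex cone $\Cone\ne\{0\}$ is {\it acute} if $\Cone\subseteq\Cone^\dagger$. We write $A\unrhd0$ w.r.t. $\Cone$ if $A\Cone\subseteq\Cone$. A semigroup with $e^{-tH}\unrhd0$ for all $t>0$ is {\it ergodic} w.r.t. $\Cone$ if, whenever $u\in\Cone\setminus\{0\}$ and $w\in\Cone^\dagger\setminus\{0\}$, we have $\la w|e^{-tH}u\ra>0$ for some $t>0$.
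\end{define}

For self-dual cones, the next theorem is due to Faris \cite{Faris}.

\begin{Thm}\label{PF}
Let $H$ be self-adjoint and bounded from below, and let $e^{-tH}$ be ergodic w.r.t. an acute cone $\Cone$. If $E=\inf\operatorname{spec}(H)$ is an eigenvalue, then it is simple.
\end{Thm}

\begin{proof}
Let $\Psi\neq0$ be a ground state and put $T_t=e^{-t(H-E)}$. Let $u$ be the point of $\Cone$ nearest to $\Psi$. Then $\Psi=u-w$ with $w\in\Cone^\dagger$ and $\la u|w\ra=0$; this is Moreau's decomposition \cite{Moreau}. Since $\|T_t\|\le1$,
\[
\|u\|^2+\|w\|^2=\la\Psi|T_t\Psi\ra\le\|u\|^2+\|w\|^2-2\la w|T_tu\ra .
\]
Hence $\la w|T_tu\ra=0$ for all $t$, and ergodicity gives $u=0$ or $w=0$. In other words, $\Psi\in\Cone$ or $-\Psi\in\Cone^\dagger$. The same alternative applies to $-\Psi$.

The vectors $\pm\Psi$ cannot both lie in $\Cone^\dagger$, for then $\Psi\perp\Cone$, contrary to ergodicity. So one of them lies in $\Cone$, and only one, because $\Cone$ is acute. The unit sphere of the eigenspace is therefore split by $\Cone$ and $-\Cone$ into two disjoint nonempty closed sets. This forces the dimension to be one.
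\end{proof}

\subsection{A criterion for ergodicity}

Let $\vp(t)$ be a stationary process with one-time distribution $\nu$. Let $\mathfrak f$ be a Hilbert space, and let $\Omega\in\mathfrak f$ be a unit vector. Suppose that $H$ is self-adjoint and bounded from below on $L^2(\nu;\mathfrak f)$, and that
\begin{align}
\la w|e^{-tH}u\ra=\E\big\la w(\vp(t))\big|F_t\,u(\vp(0))\big\ra\label{AbsFK}
\end{align}
for random bounded operators $F_t$ on $\mathfrak f$. For each $t>0$, let $\Sg_t$ be a set of bounded operators on $\mathfrak f$, and put $\Sg=\bigcup_t\Sg_t$. We consider the following conditions.
\begin{description}
\item[(A. 1)] $\Sg$ is closed under products and adjoints, and $\la\Omega|V\Omega\ra\ge0$ for all $V\in\Sg$.
\item[(A. 2)] Almost surely, $F_t$ lies in the norm closure of $\Sg_t$.
\item[(A. 3)] For any nonzero $\xi,\xi'\in\mathfrak f$, there are an integer $t\ge1$ and $V\in\Sg_t$ with $\la\xi'|V\xi\ra\ne0$.
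\item[(A. 4)] Let $u,w\in L^2(\nu;\mathfrak f)$ and $t>0$. If $\la w(\vp(t))|F_tu(\vp(0))\ra=0$ almost surely, then for $\nu\otimes\nu$-a.e. $(\omega,\omega')$ we have $\la w(\omega')|Vu(\omega)\ra=0$ for all $V\in\Sg_t$.
\end{description}

\begin{Thm}\label{Crit}
Assume {\bf (A. 1)}--{\bf (A. 4)}. Let $\mathfrak c$ be the closed convex cone generated by $\Sg\Omega$. Then $\Cone=L^2(\nu;\mathfrak c)$ is acute, and $e^{-tH}$ is ergodic w.r.t. $\Cone$.
\end{Thm}

\begin{proof}
By {\bf (A. 3)}, $\mathfrak c\ne\{0\}$. By {\bf (A. 1)}, $\mathfrak c$ is acute and invariant under $\Sg$. Testing against a countable dense subset of $\mathfrak c$ shows that $\Cone^\dagger=L^2(\nu;\mathfrak c^\dagger)$, so $\Cone$ is acute.

Let $u\in\Cone$ and $w\in\Cone^\dagger$. By {\bf (A. 2)}, the integrand in \eqref{AbsFK} is nonnegative. Hence $e^{-tH}\Cone\subseteq\Cone^{\dagger\dagger}=\Cone$.

Now suppose that $u,w\ne0$ and that \eqref{AbsFK} vanishes for all integers $t\ge1$. Then the integrands vanish almost surely. By {\bf (A. 4)}, there is a pair $(\omega,\omega')$ with $u(\omega)\ne0$, $w(\omega')\ne0$ and $\la w(\omega')|Vu(\omega)\ra=0$ for all $V\in\Sg_t$ and all integers $t\ge1$. This contradicts {\bf (A. 3)}.
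\end{proof}

\section{The Feynman--Kac formula}\label{FK}

From now on we write $\Sigma=[0,t]\times\T$ and $z=(s,x)$. Constants denoted by $K$, or implied by $\lesssim$, may depend on $t$, $W$, $\chi$ and the exponents in use, but not on the cutoffs.

\subsection{Fermions in an external field}

Let $B$ be an operator on $L^2(\T)$ with finitely many nonzero matrix elements $B_{lk}=\la e_l|Be_k\ra$. Define
\[
Y(B)=i\sum_{l,k}B_{lk}\,d_la_k=i\int_\T dx\,\psi_2\,(B\psi_1).
\]
Let $J$ be the antiunitary involution on $\F$ with $Ja_kJ=d_k$ and $J\Omega_+=\Omega_+$. It commutes with $\Hf$ and $\Gamma$, and we choose the phase of $\Omega_-$ so that $J\Omega_-=\Omega_-$. With $\bar Bf=\overline{B\bar f}$, we have
\begin{align}
Y(B)^*=Y(\bar B),\qquad JY(B)J=Y(B^*).\label{sym}
\end{align}
We extend $J$ to $\h$ by complex conjugation on $L^2(\nu)$. Then $JPJ=-P$.

Fix exponents $p$ and $\alpha$ such that
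\begin{align}
2<p<\min\Big\{3,\frac{2n-2}{n-2}\Big\},\qquad \frac14<\alpha<\frac12-\frac1{2p}.\label{exp}
\end{align}
Let $\BB_t$ be the Banach space of matrix-valued functions on $[0,t]$ with the norm
\[
\|B\|_\BB=\Big(\int_0^tds\,\|\mu^{-\alpha}B(s)\mu^{-\alpha}\|_{\rm HS}^p\Big)^{1/p}.
\]
Let $\BB_t^0$ be the dense subspace in which only finitely many $B_{lk}$ are nonzero. We regard a function $M=\sum M_q(s)e_q$ on $\Sigma$ as a time-dependent multiplication operator. Since $\frac14<\alpha<\frac12$,
\begin{align}
\|M\|_\BB^p\asymp\int_0^tds\,\Big(\sum_q\mu_q^{1-4\alpha}|M_q(s)|^2\Big)^{p/2}\lesssim\int_\Sigma|M|^p .\label{Mnorm}
\end{align}
We denote by $\MM_t$ the closure of $L^\infty(\Sigma)$ in $\BB_t$.

For $B\in\BB_t^0$, let $U[B]$ be the value at time $t$ of the solution of
\[
\partial_sU=-(\Hf+Y(B(s)))U,\qquad U(0)=1.
\]
Put $\beta=2t$ and $Z=\Tr e^{-\beta\Hf}$. Let $\gamma[B]$ be the coefficient of $\lambda^2$ in $Z^{-1}\Tr(e^{-t\Hf}U[\lambda B])$. By Wick's theorem,
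\begin{align}
\gamma[B]=\frac12\int_0^t\!\!\int_0^tds\,ds'\sum_{l,k}B_{lk}(s)B_{-l,-k}(s')\,g_l(s-s')g_k(s-s'),\label{gamma}
\end{align}
where $g_k$ is $\beta$-antiperiodic and $g_k(\tau)=e^{-k\tau}/(1+e^{-\beta k})$ for $0<\tau<\beta$. The renormalized propagator is
\[
V_t[B]=e^{-\gamma[B]}U[B].
\]

\begin{Prop}\label{PropV}
\begin{itemize}
\item[{\rm (i)}] $V_t$ extends to an entire map from $\BB_t$ to the bounded operators on $\F$. It is Lipschitz on bounded sets, and $\|V_t[B]\|\le K\exp(K\|B\|_\BB^p)$.
\item[{\rm (ii)}] If $M\in\MM_t$ is real, then $V_t[M]$ commutes with $J$ and $\Gamma$, and $V_t[M]^*=V_t[M(t-\cdot)]$.
\item[{\rm (iii)}] If $M_1\in\MM_{t_1}$ and $M_2\in\MM_{t_2}$ are real, and $M$ is their concatenation in time, then $V_{t_2}[M_2]V_{t_1}[M_1]=cV_{t_1+t_2}[M]$ for some $c>0$.
\end{itemize}
\end{Prop}

The proof is in Appendix \ref{AppA}. We will use the following standard identity twice. Let $\la\cdot\ra$ be a quasi-free state invariant under the free dynamics. Let $\mathcal S$ be the integral operator whose kernel is its time-ordered two-point function $\la\mathsf T\psi_a(z)\psi_b(z')\ra$, $a,b=1,2$. Then, for finite matrices $B(s)$,
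\begin{align}
\Big\la\mathsf Te^{-\lambda\int Y(B(s))ds}\Big\ra^2=e^{-2\lambda\int\la Y(B(s))\ra ds}\,{\det}_2(1+\lambda\mathcal S\mathcal B),\qquad
\mathcal B=\begin{pmatrix}0&-iB^{\mathrm T}\\ iB&0\end{pmatrix}.\label{det}
\end{align}
Indeed, by Wick's theorem the cumulant of order $m\ge2$ contributes $(-1)^{m+1}\lambda^m\Tr(\mathcal S\mathcal B)^m/2m$ to the logarithm of the expectation, and both sides of \eqref{det} are entire in $\lambda$. For the regularized determinants ${\det}_m$, see \cite[Chapter 9]{Simon}.

\subsection{The renormalized semigroup}

Let $\vp(s,x)$ be the Ornstein--Uhlenbeck process generated by $\Hb$. Its covariance is
\[
C(s,x)=\frac1{2\pi}\sum_k\frac{e^{-\mu_k|s|+ikx}}{2\mu_k}.
\]
For a random operator $X$ on $\F$, define $\mathcal E_t(X)$ by $\la w|\mathcal E_t(X)u\ra=\E\la w(\vp(t))|Xu(\vp(0))\ra$. Since $\mu\ge1$, Nelson's hypercontractivity \cite{Nelson2} states that $\E|f(\vp(0))g(\vp(t))|\le\|f\|_q\|g\|_q$ for $q=1+e^{-t}$. With H\"older's inequality, this gives
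\begin{align}
\|\mathcal E_t(X)\|\le(\E\|X\|^r)^{1/r},\qquad r=2/(1-e^{-t}).\label{hyp}
\end{align}

Set $M_\kappa=\wick{W''(\vp_\kappa)}$ and $B_\kappa=M_\kappa\chi_\kappa\in\BB_t^0$. The Feynman--Kac formula for matrix potentials reads $e^{-tH(\kappa)}=\mathcal E_t(F_\kappa)$, where
\begin{align}
F_\kappa=e^{-R_\kappa}V_t[B_\kappa],\qquad
R_\kappa=\frac12\int_\Sigma\big(\wick{W'(\vp_\kappa)}\big)^2-\gamma[B_\kappa]+\frac12\int_0^tds\,(1-\vp_0(s)^2).\label{Fk}
\end{align}

\begin{Prop}\label{PropF}
As $\kappa\to\infty$, the following hold.
\begin{itemize}
\item[{\rm (i)}] For $0\le c\le n-2$, the field $\wick{W^{(c+2)}(\vp_\kappa)}$ converges in probability in $\MM_t$ to a real $M^{(c)}$. For every $\varepsilon>0$, $\E|M^{(c)}_q(s)|^2\lesssim\mu_q^{-1+\varepsilon}$. Moreover, $B_\kappa\to M:=M^{(0)}$ in probability.
\item[{\rm (ii)}] $R_\kappa$ converges in $L^2$ to a real random variable $R$.
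\item[{\rm (iii)}] For every $r<\infty$, $\sup_\kappa\E\|F_\kappa\|^r<\infty$ and $F_\kappa\to F_t:=e^{-R}V_t[M]$ in $L^r$. We have $e^{-tH}=\mathcal E_t(F_t)$. With $H(\infty)=H$, the map $\kappa\mapsto e^{-tH(\kappa)}$ is norm continuous on $[1,\infty]$.
\item[{\rm (iv)}] $I_\kappa=\int_\Sigma\wick{W'(\vp_\kappa)}$ converges in $L^2$ to a limit $I$. If $n$ is odd and $w_n>0$, then $\mathbb P(I<-L)\le Ke^{-L^3}$ for $L\ge0$.
\end{itemize}
\end{Prop}

The proof is in Appendix \ref{AppB}. Since $R$ and $M$ are real, $H$ commutes with $J$. This is a symmetry of the limit only; the cutoff in \eqref{Hk} breaks it.

\section{Ergodicity of the Wess--Zumino semigroup}\label{Erg}

We apply Theorem \ref{Crit} in each parity sector, with
\[
\mathfrak f_\pm=\{\xi\in\F\,|\,J\xi=\xi,\ \Gamma\xi=\pm\xi\},\qquad \Omega=\Omega_\pm,
\]
\[
\Sg_t=\{cV_t[m]\,|\,c>0,\ m\in L^\infty(\Sigma)\ \text{real}\}.
\]
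By Proposition \ref{PropV}, $\Sg$ acts on $\mathfrak f_\pm$ and is closed under products and adjoints. Condition {\bf (A. 2)} follows from Proposition \ref{PropF}, because each $M_\kappa$ is real and bounded.

\subsection{Positivity}

Put $D=\partial_s-i\partial_x$. For a real $m\in L^\infty(\Sigma)$, consider the problem
\begin{align}
Dv=im\bar v\ \text{ on }\Sigma,\qquad v_k(0)=0\ \ (k>0),\qquad v_k(t)=0\ \ (k<0),\label{BVP}
\end{align}
where $v=\sum v_k(s)e_k\in L^2(\Sigma)$. Let $v_{\rm in}$ and $v_{\rm out}$ be the mean values of $v(0,\cdot)$ and $v(t,\cdot)$. Let $\ell_\pm$ be the real lines $e^{\pm i\pi/4}\R$ in $\C$.

\begin{lemm}\label{Vek}
For each $v_{\rm in}\in\C$, the problem \eqref{BVP} has exactly one solution. The real-linear map $A:v_{\rm in}\mapsto v_{\rm out}$ is invertible, and $A\ell_\pm=\ell_\pm$.
\end{lemm}

\begin{proof}
Let $\mathcal G$ be convolution in time with $e^{-k\tau}1_{\{\tau>0\}}$ on the modes $k\ge0$, and with $-e^{-k\tau}1_{\{\tau<0\}}$ on the modes $k<0$. On $L^2(\Sigma)$ it is compact, since its $k$-th block is Hilbert--Schmidt and has norm $O(1/\mu_k)$. The problem \eqref{BVP} is equivalent to
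\begin{align}
v=v_{\rm in}+\mathcal G(im\bar v).\label{IE}
\end{align}
Set $m=0$ outside $\Sigma$. Then \eqref{IE} extends $v$ to a solution of $Dv=im\bar v$ on $\R\times\T$, which belongs to $H^1_{\rm loc}$ by ellipticity.

In the coordinate $\zeta=e^{-s+ix}$ we have $D=-2\bar\zeta\,\partial/\partial\bar\zeta$. Thus $v$ is holomorphic for $|\zeta|>1$ and for $|\zeta|<e^{-t}$, with $v(\infty)=v_{\rm in}$ and $v(0)=v_{\rm out}$. Moreover $\partial v/\partial\bar\zeta=fv$, where $f=-im\bar v/(2\bar\zeta v)$, and $f=0$ at the zeros of $v$. The function $f$ is bounded and has compact support. Its Cauchy transform $\vartheta$ is continuous, lies in $W^{1,q}_{\rm loc}$ for all $q<\infty$, vanishes at infinity, and satisfies $\partial\vartheta/\partial\bar\zeta=f$. So $e^{-\vartheta}v$ is entire and bounded, and Liouville's theorem gives $v=v_{\rm in}e^{\vartheta}$.

In particular, $v_{\rm in}=0$ implies $v=0$. By the Fredholm alternative over $\R$, \eqref{IE} is uniquely solvable.

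Since $m$ is real,
\[
\partial_s\re v^2+\partial_x\im v^2=\re D(v^2)=\re(2im|v|^2)=0 .
\]
Hence $\int_\T\re v^2\,dx$ does not depend on $s$. Letting $s\to\mp\infty$, we get $\re v_{\rm in}^2=\re v_{\rm out}^2$. So $A$ preserves a nondegenerate quadratic form whose null lines are $\ell_+$ and $\ell_-$. It is therefore invertible, and it either fixes or exchanges these lines. Replace $m$ by $\lambda m$, $0\le\lambda\le1$. By \eqref{IE}, $A$ depends continuously on $\lambda$, and $A=1$ at $\lambda=0$. Hence $A$ fixes both lines.
\end{proof}

\begin{rem}\upshape
The factorization $v=v_{\rm in}e^\vartheta$ is the similarity principle \cite{Vekua}. The conservation law for $v^2$ is the continuum form of the one used by Smirnov \cite{Smirnov} for the Ising model. The next proposition may be viewed as the counterpart of the positivity of an inhomogeneous Ising partition function.
\end{rem}

\begin{Prop}\label{Pos}
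For every real $m\in L^\infty(\Sigma)$, we have $\la\Omega_\pm|V_t[m]\Omega_\pm\ra\ge0$. Thus {\bf (A. 1)} holds.
\end{Prop}

\begin{proof}
Let $\mathcal S_\pm$ be the two-point operator of $\Omega_\pm$ on $L^2(\Sigma;\C^2)$, and put $\sigma_2=\big(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\big)$. On the nonzero modes, $\mathcal S_\pm$ acts as $\mathcal G$ on the first component and as $\bar{\mathcal G}$ on the second. On the zero mode its kernel is $\frac12(\operatorname{sgn}\tau\pm\sigma_2)$, because $\la\Omega_\pm|a_0d_0\Omega_\pm\ra=\mp i/2$. In particular, $\mathcal S_\pm$ is compact.

{\bf Step 1.} We show that $1+\mathcal S_\pm m\sigma_2$ is injective. This operator commutes with the conjugation $(u_1,u_2)\mapsto(\bar u_2,\bar u_1)$, so its kernel is spanned by vectors $u=(v,\bar v)$. For such a vector, $v$ solves \eqref{BVP}. By the form of the zero mode kernel, the mean of $u$ lies in the eigenspace $\sigma_2=\mp1$ at $s=0$, and in the eigenspace $\sigma_2=\pm1$ at $s=t$. This means that $v_{\rm in}\in\ell_\pm$ and $v_{\rm out}\in\ell_\mp$. By Lemma \ref{Vek}, $v_{\rm out}\in\ell_+\cap\ell_-=\{0\}$, and so $v=0$.

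{\bf Step 2.} Let $\Pi_N$ project onto the modes $|k|\le N$, and put $m_N=\Pi_Nm\Pi_N$. By compactness, $\mathcal S_\pm m_N\sigma_2\to\mathcal S_\pm m\sigma_2$ in norm. Step 1 applies to $\lambda m$ for every $\lambda\in[0,1]$. Hence, for large $N$, the operator $1+\lambda\mathcal S_\pm m_N\sigma_2$ is invertible for all $\lambda\in[0,1]$.

By \eqref{det}, the function $\lambda\mapsto\la\Omega_\pm|U[\lambda m_N]\Omega_\pm\ra$ has no zero on $[0,1]$. It is real by \eqref{sym}, and it equals $1$ at $\lambda=0$. So it is positive at $\lambda=1$. By \eqref{sym}, $\gamma[m_N]$ is also real, and therefore $\la\Omega_\pm|V_t[m_N]\Omega_\pm\ra>0$. Finally, $m_N\to m$ in $\BB_t$.
\end{proof}

\subsection{Irreducibility}

\begin{lemm}
Condition {\bf (A. 3)} holds.
\end{lemm}

\begin{proof}
Let $\mathfrak A$ be the weak closure of the complex span of $\bigcup_{t\in\mathbb N}\Sg_t$, acting on $\F$. By Proposition \ref{PropV}, it is a $*$-algebra. It contains the injective operator $V_1[0]=e^{-\Hf}$. So it is a von Neumann algebra, and it contains the eigenprojections $\mathsf E_j$, $j=0,1,\dots$, of $\Hf$.

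Let $m$ be a real trigonometric polynomial, independent of time. Since $\gamma$ is quadratic, approximation by $m_N$ gives
\[
\frac{d}{d\lambda}\,\mathsf E_{j'}V_1[\lambda m]\mathsf E_j\Big|_{\lambda=0}=-\Big(\int_0^1e^{-(1-s)j'-sj}ds\Big)\,\mathsf E_{j'}Y(m)\mathsf E_j .
\]
By taking linear combinations, we find that $\mathsf E_{j'}\big(\sum_kd_{k+q}a_k\big)\mathsf E_j\in\mathfrak A$ for all $q,j,j'$. The term $d_{k+q}a_k$ lowers $\Hf$ by $2k+q$, so at most one term survives between the two projections. Summing over $j$, we obtain $d_la_k\in\mathfrak A$ for all $l,k\in\Z$.

These operators generate the even part of the Clifford algebra; for instance, $(d_0a_k)(d_0a_l)=-\frac12a_ka_l$. The even part acts irreducibly on each eigenspace of $\Gamma$.
\end{proof}

\subsection{Removal of the interaction}

The next lemma plays the role of the decoupling step in \cite{Miyao}. Rapidly oscillating shifts are familiar from support theorems for singular stochastic equations \cite{CF,TW}. Here analyticity allows complex shifts, which shortens the argument.

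\begin{lemm}\label{Supp}
Let $\Phi(\omega,\omega',m)$ be measurable, and entire in $m\in\MM_t$. If $\Phi(\vp(0),\vp(t),M)=0$ almost surely, then $\Phi(\omega,\omega',\cdot)\equiv0$ for $\nu\otimes\nu$-a.e. $(\omega,\omega')$.
\end{lemm}

\begin{proof}
Let $\mathscr T$ be the space of trigonometric polynomials in $x$ with coefficients in $C_0^\infty(0,t)$. It is dense in $\MM_t$, and its elements multiply $\MM_t$ boundedly by \eqref{Mnorm}. Put $r=n-2\ge1$. For $h\in\mathscr T$, define
\[
M\la h\ra=\sum_{c=0}^{r}\frac{h^c}{c!}M^{(c)} .
\]

{\bf Step 1.} Let $h\in\mathscr T$ be real. The shift $\vp\mapsto\vp+h$ changes finitely many spatial modes and fixes $\vp(0)$ and $\vp(t)$. By the Cameron--Martin theorem, it preserves null sets. By Taylor's formula at finite $\kappa$ and Proposition \ref{PropF} (i), it turns $M$ into $M\la h\ra$. Hence
\begin{align}
\Phi(\vp(0),\vp(t),M\la h\ra)=0\quad\text{almost surely}.\label{shift}
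\end{align}
Apply this to $h_1+\lambda h_2$ with real $h_1,h_2\in\mathscr T$ and rational $\lambda$. Analytic continuation to $\lambda=i$ gives \eqref{shift} for all complex $h\in\mathscr T$.

{\bf Step 2.} Given $g\in\mathscr T$, choose $\eta\in C_0^\infty(0,t)$ with $\eta g=g$, and set
\[
h_N=\eta\,e^{iNx}+g\,e^{-i(r-1)Nx}.
\]
In $h_N^c$, the term containing $g^j$ carries the factor $e^{i(c-rj)Nx}$. For $1\le c\le r$, this factor is constant only if $(c,j)=(r,1)$. Since $M^{(r)}=n!\,w_n$,
\[
M\la h_N\ra=M+\frac{n!\,w_n}{(r-1)!}\,g+X_N .
\]
Here $X_N$ is a finite sum of terms $f\,e^{iN'x}M^{(c)}$, with $f\in\mathscr T$ independent of $N$ and $|N'|\ge N$.

Choose $\varepsilon<4\alpha-1$. Then $\sum_q\mu_q^{1-4\alpha}\mu_{q-N'}^{-1+\varepsilon}\to0$ as $|N'|\to\infty$. By \eqref{Mnorm}, Proposition \ref{PropF} (i) and the equivalence of moments of Gaussian polynomials, $\|X_N\|_\BB\to0$ in probability. We pass to a subsequence in \eqref{shift} and rescale $g$. This gives $\Phi(\vp(0),\vp(t),M+g)=0$ almost surely, for each $g\in\mathscr T$.

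{\bf Step 3.} Let $g$ run through a countable dense subset of $\mathscr T$. By continuity, $\Phi(\vp(0),\vp(t),\cdot)\equiv0$ almost surely. Since $\sum_ke^{-2t\mu_k}<\infty$, Kakutani's theorem shows that the law of $(\vp(0),\vp(t))$ is equivalent to $\nu\otimes\nu$.
\end{proof}

Taking $\Phi(\omega,\omega',m)=\la w(\omega')|V_t[m]u(\omega)\ra$ and using $e^{-R}\neq0$, we obtain {\bf (A. 4)}. Theorem \ref{Crit} now gives the main result of this section.

\begin{Thm}\label{ErgWZ}
Let $\mathfrak c_\pm$ be the closed convex cone generated by $\Sg\Omega_\pm$. Then $\Cone_\pm=L^2(\nu;\mathfrak c_\pm)$ is acute, and $e^{-tH}$ is ergodic w.r.t. $\Cone_\pm$ on $L^2(\nu;\mathfrak f_\pm)$.
\end{Thm}

\section{Ground states}\label{GS}

\subsection{The index}

Put $\h^0_\pm=\h_\pm\cap\ker P$. The following lemma is the usual homotopy argument \cite{JLW1,JLW2,Witten1}.

\begin{lemm}\label{Ind}
Let $\kappa\in[1,\infty]$. Then $H(\kappa)\ge0$ on $\ker P$, and each positive eigenvalue has the same multiplicity in $\h^0_+$ and $\h^0_-$. Moreover,
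\[
\dim\ker(H(\kappa)\restriction\h_+^0)-\dim\ker(H(\kappa)\restriction\h_-^0)=
\begin{cases}\operatorname{sgn}w_n&\text{if $n$ is even},\\ 0&\text{if $n$ is odd}.\end{cases}
\]
\end{lemm}

\begin{proof}
For finite $\kappa$, the first two assertions hold because $H(\kappa)=Q(\kappa)^2$ on $\ker P$. They pass to $\kappa=\infty$ by the norm convergence of the compact operators $e^{-H(\kappa)}$. Consequently, the left hand side is unchanged if the kernels are replaced by the spectral subspaces for $[0,\varepsilon)$, for any $\varepsilon>0$. By norm continuity, it is constant on $[1,\infty]$.

At $\kappa=1$, only the zero modes interact. Their Hamiltonian is $\frac12(\pi_0^2+\widetilde W'^2-2ia_0d_0\widetilde W'')$ on $L^2(\R;\C^2)$, where $\widetilde W(\vp_0)=\int_\T\wick{W(\chi_1\vp)}$. This is a polynomial of degree $n$ whose leading coefficient has the sign of $w_n$. The only candidates for zero modes are $e^{\mp\widetilde W}\Omega_\pm$. Exactly one of them is square integrable if $n$ is even, and neither if $n$ is odd.
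\end{proof}

\subsection{Proof of Theorem \ref{Main} (i) and (ii)}

Since $H$ commutes with $J$, its restriction to $\h_\pm$ is the complexification of its restriction to $L^2(\nu;\mathfrak f_\pm)$. By Theorems \ref{PF} and \ref{ErgWZ}, $E_\pm$ is simple. We choose normalized eigenvectors with $J\Psi_\pm=\Psi_\pm$. By simplicity, they are eigenvectors of $P$, and $JPJ=-P$ forces $P\Psi_\pm=0$. Lemma \ref{Ind} then gives $E_\pm\ge0$. This proves (i).

By (i), $\ker H\subseteq\ker P$, and $\ker H$ has dimension at most one in each sector. Thus (ii) follows from Lemma \ref{Ind}. \qed

\subsection{Proof of Theorem \ref{Main} (iii)}

Let $n$ be odd. By (i) and Lemma \ref{Ind}, $E_+=E_-$. We assume that $w_n>0$; for $w_n<0$, reverse the sign of $\lambda$ below.

Replace $W(y)$ by $W(y)+\lambda y$, and denote the resulting objects by $Q_\lambda(\kappa)$, $H_\lambda(\kappa)$, $H_\lambda$ and $E(\lambda)$. For $t=1$, we have
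\begin{align}
Q_\lambda(\kappa)=Q(\kappa)+\sqrt{2\pi}\,\lambda d_0,\qquad e^{-H_\lambda(\kappa)}=e^{-\pi\lambda^2}\mathcal E_1(e^{-\lambda I_\kappa}F_\kappa).\label{lam}
\end{align}

\begin{lemm}\label{Large}
$E(\lambda)>0$ for all sufficiently large $\lambda$.
\end{lemm}

\begin{proof}
By \eqref{lam} and \eqref{hyp}, $e^{-E(\lambda)}\le e^{-\pi\lambda^2}\|F_1\|_{L^{2r}}\|e^{-\lambda I}\|_{L^{2r}}$, where $F_1$ is the limiting integrand for $t=1$ and $\lambda=0$. By Proposition \ref{PropF} (iv), the last factor is at most $\exp(K\lambda^{3/2})$ for $\lambda\ge1$. Hence $E(\lambda)\ge\pi\lambda^2-K\lambda^{3/2}$ for $\lambda\ge1$.
\end{proof}

The next lemma is an infinitesimal substitute for Witten's conjugation argument. It needs only one supercharge, and only at finite cutoff. This is possible because the ground states are known to be simple.

\begin{lemm}\label{Gron}
For every compact interval $\Lambda\subset\R$, the function $E$ is continuous on $\Lambda$, and there is a constant $K$ such that
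\[
|E(\lambda_2)-E(\lambda_1)|\le K\int_{\lambda_1}^{\lambda_2}E(\lambda)\,d\lambda\qquad(\lambda_1<\lambda_2\ \text{in}\ \Lambda).
\]
\end{lemm}

\begin{proof}
On $\Lambda$, the function $e^{-\lambda I_\kappa}$ is bounded by the sum of its values at the two endpoints. Apply Proposition \ref{PropF} to the superpotentials at these endpoints. Together with \eqref{hyp} and \eqref{lam}, this shows that $e^{-H_\lambda(\kappa)}\to e^{-H_\lambda}$ in norm, uniformly on $\Lambda$, and that the limit is norm continuous in $\lambda$. Since $\vp_0e^{-H_\lambda(\kappa)}$ is obtained by inserting the factor $\vp_0(1)$ in \eqref{lam}, we also have
\begin{align}
\sup_{\kappa\ge1,\ \lambda\in\Lambda}\|\vp_0\,e^{-H_\lambda(\kappa)}\|<\infty.\label{phi0}
\end{align}

By Theorem \ref{Main} (i), for all large $\kappa$ and all $\lambda\in\Lambda$, the lowest eigenvalue of $H_\lambda(\kappa)$ in $\h^0_\pm$ is simple. By Lemma \ref{Ind}, it has the same value $E_\kappa(\lambda)$ in both sectors, and $E_\kappa\to E$ uniformly. Let $\Psi^\kappa_\pm$ be normalized eigenvectors, and write $Q=Q_\lambda(\kappa)$. By simplicity,
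\[
Q\Psi^\kappa_+=\varrho\,\Psi^\kappa_-,\qquad Q\Psi^\kappa_-=\bar\varrho\,\Psi_+^\kappa,\qquad|\varrho|^2=E_\kappa .
\]

By \eqref{lam}, $\partial_\lambda H_\lambda(\kappa)=\sqrt{2\pi}\,\{Q,d_0\}$. The Feynman--Hellmann formula therefore gives
\begin{align}
|E_\kappa'|\le2\sqrt{2\pi E_\kappa}\;|\la\Psi^\kappa_-|d_0\Psi^\kappa_+\ra| .\label{FH}
\end{align}
By \eqref{Q}, $[Q,\vp_0]=-ia_0$. With \eqref{phi0}, this gives
\begin{align}
|\la\Psi^\kappa_-|a_0\Psi^\kappa_+\ra|\le\sqrt{E_\kappa}\,\big(\|\vp_0\Psi_+^\kappa\|+\|\vp_0\Psi_-^\kappa\|\big)\le K\sqrt{E_\kappa}.\label{Ward}
\end{align}

The projections onto $\Psi^\kappa_\pm$ converge in norm to those onto the ground states $\Psi_\pm$ of $H_\lambda$. Since $J\Psi_\pm=\Psi_\pm$ and $Ja_0J=d_0$, the numbers $\la\Psi_-|a_0\Psi_+\ra$ and $\la\Psi_-|d_0\Psi_+\ra$ are complex conjugates. Hence the moduli of the matrix elements in \eqref{FH} and \eqref{Ward} differ by a bounded quantity which tends to zero for each $\lambda$. We conclude that $|E_\kappa'|\le KE_\kappa+o(1)$, with a bounded error term. Now integrate over $[\lambda_1,\lambda_2]$ and let $\kappa\to\infty$.
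\end{proof}

If $E(0)=0$, then Lemma \ref{Gron} and Gronwall's inequality give $E(\lambda)=0$ for all $\lambda\ge0$. This contradicts Lemma \ref{Large}. Hence $E_+=E_-=E(0)>0$. \qed

\appendix

\section{Proof of Proposition \ref{PropV}}\label{AppA}

The use of ${\det}_3$ for Yukawa interactions goes back to Seiler \cite{Seiler}.

Let $B\in\BB_t^0$. Extend it to $[0,\beta]$ by $\tilde B(s)=\bar B(\beta-s)$ for $s>t$. By \eqref{sym}, $U[B]^*U[B]$ is the propagator of $\tilde B$ over $[0,\beta]$. We apply \eqref{det} to the Gibbs state of $\Hf$ at inverse temperature $\beta$. In this state $\la Y\ra=0$, and $\mathcal S=D^{-1}\oplus\bar D^{-1}$ with antiperiodic boundary conditions in time. We obtain
\[
\big(Z^{-1}\|U[B]\|^2_{\rm HS}\big)^2={\det}_3(1+\mathcal S\tilde{\mathcal B})\,e^{2\tilde\gamma}.
\]
Here $\tilde\gamma=-\frac14\Tr(\mathcal S\tilde{\mathcal B})^2$ is the right hand side of \eqref{gamma} for $\tilde B$, integrated over $[0,\beta]^2$. Write $\tilde\gamma=2\re\gamma[B]+\gamma_\times$, where $\gamma_\times$ is the part in which $s$ and $s'$ lie in different halves of $[0,\beta]$. Then
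\begin{align}
\|V_t[B]\|_{\rm HS}^2\le Z\,|{\det}_3(1+\mathcal S\tilde{\mathcal B})|^{1/2}e^{|\gamma_\times|}.\label{HS}
\end{align}

{\bf Step 1: the mixed term.} Let $|\tau|_\beta$ be the distance from $\tau$ to $\beta\Z$. Then
\begin{align}
|g_k(\tau)|\le e^{-|k||\tau|_\beta},\qquad\text{and so}\qquad\mu_k^{2\alpha}|g_k(\tau)|\lesssim|\tau|_\beta^{-2\alpha}.\label{gk}
\end{align}
Put $f(s)=\|\mu^{-\alpha}\tilde B(s)\mu^{-\alpha}\|_{\rm HS}$. By the Schwarz and H\"older inequalities,
\begin{align}
|\gamma_\times|\lesssim\int_0^tds\int_t^{\beta}ds'\,|s-s'|_\beta^{-4\alpha}f(s)f(s')\lesssim\|B\|_\BB^2 .\label{cross}
\end{align}
Indeed, the kernel is singular only at two corners of the square. It lies in $L^{p/(p-1)}$ because $4\alpha p/(p-1)<2$ by \eqref{exp}.

{\bf Step 2: the determinant.} Let $\mathcal L=(-\partial_s^2+\mu^2)^{1/2}$, with antiperiodic boundary conditions. Then $\mathcal L\mathcal S$ is bounded. For a matrix-valued function $X(s)$, put
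\[
\mathcal Z_a(X)=\mathcal L^{-1/2}\mu^aX\mu^a\mathcal L^{-1/2}.
\]
Clearly $\|\mathcal Z_{1/2}(X)\|\le\sup_s\|X(s)\|$. Let $\mathcal L(\epsilon,k)$ be the symbol of $\mathcal L$, where $\epsilon$ is the frequency in time. Since $\sum_\epsilon\mathcal L(\epsilon,k)^{-2}\lesssim\mu_k^{-1}$, the Schwarz inequality gives
\[
\sum_\epsilon\mathcal L(\epsilon,k)^{-1}\mathcal L(\epsilon+\epsilon',l)^{-1}\lesssim(\mu_k\mu_l)^{-1/2}
\]
uniformly in $\epsilon'$. Hence $\|\mathcal Z_{1/4}(X)\|_2^2\lesssim\int\|X(s)\|_2^2\,ds$, where $\|\cdot\|_q$ is the Schatten norm. Complex interpolation yields
\[
\|\mathcal Z_a(X)\|_p^p\lesssim\int\|X(s)\|_p^p\,ds\qquad\text{for } a\le\tfrac12-\tfrac1{2p}.
\]
Taking $a=\alpha$ and using $\|\cdot\|_p\le\|\cdot\|_2$, we get $\|\mathcal L^{-1/2}\tilde{\mathcal B}\mathcal L^{-1/2}\|_p\lesssim\|B\|_\BB$.

The operators $\mathcal S\tilde{\mathcal B}$ and $(\mathcal L\mathcal S)\mathcal L^{-1/2}\tilde{\mathcal B}\mathcal L^{-1/2}$ have the same nonzero eigenvalues. Also $|(1+y)e^{-y+y^2/2}|\le e^{K|y|^p}$ on $\C$, because $2\le p\le3$. By Weyl's inequality,
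\[
|{\det}_3(1+\mathcal S\tilde{\mathcal B})|\le\exp(K\|B\|_\BB^p).
\]
Together with \eqref{HS} and \eqref{cross}, this proves the bound in (i) on $\BB_t^0$.

{\bf Step 3: extension.} On every complex line in $\BB_t^0$, the map $V_t$ is entire. By Cauchy's estimate, it is Lipschitz on bounded sets. It therefore extends to an entire map on $\BB_t$, and (i) is proved.

For real $M\in\MM_t$, the operator $\Pi_NM\Pi_N$ is real and self-adjoint, and converges to $M$ in $\BB_t$. Its $\gamma$ is real by \eqref{sym}. Assertion (ii) holds for these approximants, and hence for $M$.

{\bf Step 4: concatenation.} For finite matrices, $V_{t_2}[B_2]V_{t_1}[B_1]=e^{\Delta}V_{t_1+t_2}[B]$, where $B$ is the concatenation and $\Delta=\gamma[B]-\gamma[B_1]-\gamma[B_2]$. The quadratic form $\Delta$ has a mixed part, which is bounded as in \eqref{cross}. The rest comes from the change of $\beta$. For $|\tau|\le t_i$, this changes $g_k(\tau)$ by $O(e^{-t_i|k|})$. By \eqref{gk} and Young's inequality in time, its contribution is at most a constant times
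\[
\int ds\sum_{l,k}|B_{i,lk}(s)|^2\big(e^{-t_i|k|}\mu_l^{-1}+e^{-t_i|l|}\mu_k^{-1}\big)\lesssim\|B_i\|_\BB^2 .
\]
Thus $\Delta$ extends continuously. It is real for the approximants of Step 3, and (iii) follows. \qed

\section{Proofs of Proposition \ref{PropF} and Theorem \ref{Ex}}\label{AppB}

We follow the scheme of Nelson \cite{Nelson1}, as do \cite{JL,JLW2}. Below, $\varepsilon>0$ is arbitrarily small, and $\eta>0$ denotes a small exponent which may depend on $\varepsilon$. We use the bound $\|X\|_{L^r}\le r^{j/2}\|X\|_{L^2}$ for $r\ge2$ and a Hilbert space valued Gaussian polynomial $X$ of degree at most $j$ \cite{Nelson2}.

\subsection{Wick powers}

Let $\xi\in\R\times\Z$ be the variable dual to $z$, and put $\la\xi\ra=(1+|\xi|^2)^{1/2}$. For $a,a'<2$ with $a+a'>2$,
\begin{align}
\la\cdot\ra^{-a}*\la\cdot\ra^{-a'}\lesssim\la\cdot\ra^{2-a-a'}.\label{conv}
\end{align}
The covariance of $\vp_{\kappa_1}$ and $\vp_{\kappa_2}$ is $C_{\kappa_1\kappa_2}=\chi_{\kappa_1}\chi_{\kappa_2}C$. We have $\hat C\lesssim\la\xi\ra^{-2}$ and $|1-\chi(k/\kappa)|\lesssim(|k|/\kappa)^\eta$. By \eqref{conv}, for $c\ge1$ and $\kappa_1,\kappa_2\ge\sigma\ge1$,
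\begin{align}
\big|\widehat{C_{\kappa_1\kappa_2}^c}\big|\lesssim\la\xi\ra^{-2+\varepsilon},\qquad
\big|\widehat{C_{\kappa_1\kappa_2}^c}-\widehat{C^c}\big|\lesssim\sigma^{-\eta}\la\xi\ra^{-2+\varepsilon}.\label{Cc}
\end{align}
Integrating over the time frequency, we obtain, for $\sigma\le\kappa$,
\[
\E|(\wick{\vp_\kappa^c})_q|^2\lesssim\mu_q^{-1+\varepsilon},\qquad
\E|(\wick{\vp_\kappa^c}-\wick{\vp_\sigma^c})_q|^2\lesssim\sigma^{-\eta}\mu_q^{-1+\varepsilon}.
\]
Since $4\alpha>1$, the sum $\sum_{l,k}\mu_l^{-2\alpha}\mu_k^{-2\alpha+2\eta}\mu_{l-k}^{-1+\varepsilon}$ is finite for small $\varepsilon$ and $\eta$. With Minkowski's inequality in time, this proves Proposition \ref{PropF} (i), together with
\begin{align}
\big\|\,\|B_\kappa-B_\sigma\|_\BB\big\|_{L^r}+\|I_\kappa-I_\sigma\|_{L^r}\lesssim r^{n}\sigma^{-\eta}\qquad(\sigma\le\kappa,\ r\ge p),\label{Bdiff}
\end{align}
where the implied constant does not depend on $r$.

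\subsection{Cancellation of the divergences}

Put $S(s,x)=(2\pi)^{-1}\sum_kg_k(s)e^{ikx}$. On $|s|<2t$, we have $DS=\delta$ and $\bar D\bar S=\delta$. By \eqref{gamma},
\[
\gamma[B_\kappa]=\frac12\int_\Sigma\int_\Sigma M_\kappa(z)M_\kappa(z')\,\big((\chi_\kappa^2S)\,\bar S\big)(z-z').
\]
Let $G_j=C_{\kappa\kappa}^j/j!$. Wick's theorem, applied to both of the first two terms of $R_\kappa$, gives
\begin{align}
R_\kappa=\frac12\sum_{j=0}^{n-1}\int_\Sigma\int_\Sigma T_j^\kappa(z-z')\,\wick{W^{(j+1)}(\vp_\kappa(z))\,W^{(j+1)}(\vp_\kappa(z'))}+\frac12\int_0^tds\,(1-\vp_0^2),\label{Rexp}
\end{align}
where $T_0^\kappa=\delta$ and $T_j^\kappa=G_j(0)\delta-(\chi_\kappa^2S)\bar SG_{j-1}$ for $j\ge1$.

Put $\rho=S+\bar DC$. A direct computation shows that its $k$-th Fourier coefficient is $O(e^{-t|k|/2})$ for $|s|\le3t/2$. In particular, $|S(z)|\lesssim|z|^{-1}$ there, by the explicit form of $\bar DC$. Since $\chi_\kappa^2S=-\bar DC_{\kappa\kappa}+\chi_\kappa^2\rho$ and $G_j(0)\delta=G_j\bar D\bar S$, the Leibniz rule gives
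\begin{align}
T_j^\kappa=\bar D(G_j\bar S)-(\chi_\kappa^2\rho)\,\bar S\,G_{j-1}\qquad(j\ge1).\label{Tj}
\end{align}
This identity expresses the cancellation between bosons and fermions.

Only $|s|\le t$ matters in \eqref{Rexp}. So we replace $\bar S$ in \eqref{Tj} by $\theta\bar S$, where $\theta\in C_0^\infty(-3t/2,3t/2)$ is real and equals $1$ near $[-t,t]$. As $\theta\bar S$ is integrable and $\bar D(\theta\bar S)-\delta$ is a test function, $|\widehat{\theta\bar S}|\lesssim\la\xi\ra^{-1}$. We estimate the first term of \eqref{Tj} by \eqref{conv} and \eqref{Cc}. We estimate the second in $L^1$, using $\theta\bar S\in L^{3/2}$ and the $L^3$ bounds which follow from \eqref{Cc} by the Hausdorff--Young inequality. The result is
\begin{align}
|\hat T_j^\kappa|\lesssim\la\xi\ra^{\varepsilon},\qquad|\hat T_j^\kappa-\hat T_j|\lesssim\kappa^{-\eta}\la\xi\ra^{\varepsilon},\label{That}
\end{align}
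where $T_j$ is given by \eqref{Tj} without cutoff.

The distribution $T_j$ is real near $|s|\le t$. Indeed, away from the origin it equals $-|S|^2C^{j-1}/(j-1)!$. By \eqref{That}, $\im T_j$ is then a multiple of $\delta$ there. The reflection $x\mapsto-x$ turns $T_j$ into $\bar T_j$, so this multiple is zero.

Now consider one monomial in \eqref{Rexp},
\[
X=\int_\Sigma\int_\Sigma T(z-z')\,\wick{\vp_\kappa(z)^c\,\vp_\kappa(z')^{c'}} .
\]
Regard $\vp_\kappa(z)$ as a vector $u_z$ of the Gaussian Hilbert space, and put $A_cf=\int_\Sigma f(z)u_z^{\otimes c}dz$. Then $X$ is a multiple Wiener integral with kernel $A_cTA_{c'}^{\mathrm T}$, where $T$ acts by convolution. Let $\mathcal N$ be the Fourier multiplier $\la\xi\ra^{1/4}$. Symmetrization does not increase the norm of a kernel, so
\begin{align}
\|X\|_{L^2}\lesssim\|A_cTA_{c'}^{\mathrm T}\|_2\le\|A_c\mathcal N\|_4\,\|A_{c'}\mathcal N\|_4\,\sup_\xi\la\xi\ra^{-1/2}|\hat T(\xi)| .\label{var}
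\end{align}
Here $\|A_c\mathcal N\|_4^2$ is the norm of $1_\Sigma(z)C_{\kappa\kappa}(z-z')^c1_\Sigma(z')$ in $H^{1/4}\otimes H^{1/4}$. Multiplication by the indicator function of a time interval is bounded on $H^{1/4}$, uniformly in the interval. Hence this norm is finite for $c=0$, and is at most $K\|C_{\kappa\kappa}^c\|_{H^{1/2}}\lesssim1$ for $c\ge1$.

For the difference of the operators $A_c$ at cutoffs $\sigma\le\kappa$, the function $C^c_{\kappa\kappa}$ is replaced by $C^c_{\kappa\kappa}-2C^c_{\kappa\sigma}+C^c_{\sigma\sigma}$. Its $H^{1/2}$ norm is $O(\sigma^{-\eta})$ by \eqref{Cc}. Combining this with \eqref{That} and \eqref{var}, we obtain
\begin{align}
\|R_\kappa-R_\sigma\|_{L^r}\lesssim r^{n}\sigma^{-\eta}\qquad(\sigma\le\kappa,\ r\ge2),\label{Rdiff}
\end{align}
again with a constant independent of $r$. Replacing $T_j^\kappa$ by the real $T_j$ does not change the limit. This proves Proposition \ref{PropF} (ii).

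All these estimates remain valid when the two cutoffs are built from different functions $\chi$. So $M$ and $R$ do not depend on $\chi$.

\subsection{Integrability}

Put $\mathsf l=1+\log\sigma$. By \eqref{gamma}, \eqref{gk} and Young's inequality,
\[
|\gamma[B_\sigma]|\lesssim\int_0^tds\sum_{l,k}\frac{|B_{\sigma,lk}(s)|^2}{1+|k|+|l|}\lesssim\mathsf l\int_\Sigma M_\sigma^2 .
\]
By \eqref{Mnorm}, $\|B_\sigma\|_\BB^p\lesssim\int_\Sigma|M_\sigma|^p$. The Wick constant of $\vp_\sigma$ is $O(\mathsf l)$, so that, pointwise and with some $c_0>0$,
\[
\big(\wick{W'(\vp_\sigma)}\big)^2\ge c_0|\vp_\sigma|^{2n-2}-K\mathsf l^{\,n-1},\qquad|M_\sigma|\lesssim(|\vp_\sigma|+\mathsf l^{1/2})^{n-2}.
\]
Also $\vp_0^2\le\int_\T\vp_\sigma^2$, and $p(n-2)<2n-2$. Hence, for every fixed $K_1$, there is a $K_2$ such that
\begin{align}
-\re R_\sigma+K_1\|B_\sigma\|_\BB^p\le K_2(1+\log\sigma)^{n-1}\qquad\text{for every path}.\label{detb}
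\end{align}
By Proposition \ref{PropV} (i) and \eqref{detb}, for $1\le\sigma\le\kappa$,
\[
\log\|F_\kappa\|\le K(1+\log\sigma)^{n-1}+\Theta,\qquad\Theta=|R_\kappa-R_\sigma|+K\|B_\kappa-B_\sigma\|_\BB^p .
\]
By \eqref{Bdiff}, \eqref{Rdiff} and Chebyshev's inequality with an optimized $r$, we have $\mathbb P(\Theta>1)\le K\exp(-\sigma^{\eta}/K)$.

Given a large $L$, define $\sigma$ by $K(1+\log\sigma)^{n-1}=L-1$. If $\sigma>\kappa$, then $\log\|F_\kappa\|\le L$ surely, by the bound with $\sigma=\kappa$. Otherwise we use the estimate on $\Theta$. In both cases,
\[
\mathbb P(\log\|F_\kappa\|>L)\le K\exp\big(-K^{-1}e^{L^{1/(n-1)}/K}\big).
\]
So all moments of $\|F_\kappa\|$ are bounded uniformly in $\kappa$. Since $F_\kappa\to F_t$ in probability, the convergence holds in every $L^r$. Pathwise continuity in $\kappa$ likewise gives $L^r$ continuity on $[1,\infty)$.

If $n$ is odd and $w_n>0$, then $I_\sigma\ge-K(1+\log\sigma)^{(n-1)/2}$. The same argument, with \eqref{Bdiff}, proves Proposition \ref{PropF} (iv).

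\subsection{The limiting generator}

By \eqref{hyp}, $e^{-tH(\kappa)}$ converges in norm to $\mathsf T_t=\mathcal E_t(F_t)$. These limits form a semigroup of compact nonnegative operators which commute with $\Gamma$ and with the translations. By the spectral theorem, $\mathsf T_t=e^{-tH}$ for a self-adjoint $H$, provided that the common kernel of the $\mathsf T_t$ is trivial.

To check this, put $H_0=\Hb+\Hf$, take $t=1$, and switch the interaction on only during $[0,\tau]$. That is, replace $B_\kappa$ by $1_{[0,\tau]}B_\kappa$ and restrict the time integrals in \eqref{Fk} to $[0,\tau]$. The resulting formula represents $e^{-(1-\tau)H_0}e^{-\tau H(\kappa)}$. All the estimates above are uniform in $\tau\in(0,1]$. So these operators converge in norm to $e^{-(1-\tau)H_0}\mathsf T_\tau$, uniformly in $\tau$.

For fixed $\kappa$, they converge strongly to $e^{-H_0}$ as $\tau\downarrow0$. Hence $e^{-(1-\tau)H_0}\mathsf T_\tau u\to e^{-H_0}u$ for every $u$. If $u$ lies in the common kernel, then $e^{-H_0}u=0$, and so $u=0$. This completes the proofs of Theorem \ref{Ex} and Proposition \ref{PropF}. \qed

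\end{document}
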